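# Repeated Bilateral Bargaining in Networks and the Myerson Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** Linked players meet in pairs, and one demands a spot payment from the other under the threat of a breakdown. For every strictly superadditive TU game and every network, all Markov equilibrium payoffs converge to the Myerson value as meetings become frequent, and hence to the Shapley value on the complete network. With a finite horizon, the subgame perfect outcome is generically unique. With externalities, the threat selects the rule: cutting the link yields the fairness-based FCE rule, and withdrawal yields the balanced-contributions (BCE) rule. No breakdown cost is needed if a breakdown hurts the two negotiators, on average, more than anyone else. A cost extends the result to all worth functions, and we determine its critical size. When players also choose productive actions, every component behaves like a single player, so component efficiency is itself an equilibrium outcome.

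## 1 Introduction

Myerson (1977, 1980) characterized his value for games on networks by component efficiency together with either fairness or balanced contributions. Externalities separate the two characterizations: fairness leads to the FCE rule of Navarro (2007), and balanced contributions to the BCE rule of Huettner (2026). Both axioms describe a negotiation between two neighbors. It is therefore natural to ask whether strategic players who bargain only with their neighbors actually obtain these payoffs.

This question is delicate even for the Shapley value. The mechanisms of Hart and Mas-Colell (1996), Pérez-Castrillo and Wettstein (2001), and Slikker (2007) use proposals to a whole group. Gul (1989) uses pairwise buyouts, but Hart and Levy (1999) showed that strict superadditivity and efficiency of the equilibrium do not suffice for his conclusion. McQuillin and Sugden (2016) solve a version of Gul's game by backward induction, under a further condition on the Shapley values of merged games. The firm–worker game of Stole and Zwiebel (1996) does not yield the Shapley value, as Brügemann, Gautier and Menzio (2019) discovered. Their replacement is again a game between one firm and its workers.

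On general networks, Navarro and Perea (2013) obtain the Myerson value when links have increasing marginal worth. De Fontenay and Gans (2014) allow externalities and construct one equilibrium with a Myerson-type division of a surplus that need not be maximal. For the BCE rule, Huettner (2026) explains why the known mechanisms do not carry over, and asks for an implementation and a dividend representation.

We show that one simple game answers these questions. Its essential feature is that payments are *sunk*. For example, let three players on a line earn $(1,1,4)$ per date as long as both links survive, and nothing otherwise. Player 3 has most to lose, so player 2 can extract money from her. The prospect of this income exposes player 2, at earlier dates, to demands by player 1. Output that lies far enough ahead is thereby shared almost exactly as $(2,2,2)$, whoever collects it.

Theorem 2 shows that equilibrium payoffs converge to the FCE rule or the BCE rule, depending on the threat, for arbitrary meeting frequencies and arbitrary ownership of output. To our knowledge, it gives the first foundation of the Myerson and Shapley values by bilateral offers that covers all strictly superadditive games and, generically, all subgame perfect equilibria (Corollary 6).

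As long as all meetings end in agreement, backward induction is a linear averaging process, known in distributed computing as gossip (Boyd et al., 2006). The difficulty is that some pairs prefer a breakdown near the deadline, and anticipated breakdowns can cause earlier ones (Example 7). A maximum principle for the players' shortfalls stops this unraveling.

Section 2 recalls the rules. Section 3 defines the game and proves the main theorem. Section 4 treats TU games, the role of the assumptions, realized payoffs, and dividends. Section 5 adds productive actions and proves a Coase theorem.

## 2 Preliminaries

Let $N=\{1,\dots,n\}$. A *network* $h$ is a set of links $ij=\{i,j\}$. We write $h|_S$ for the links of $h$ inside $S$, $S/h$ for the components of $S$ in $h|_S$, and $h_{-i}=h|_{N\setminus\{i\}}$. A *worth function* specifies a number $w(C,h)$ for every network $h$ and every $C\in N/h$. An *allocation rule* specifies a vector $\varphi(w,h)\in\mathbb R^N$. The norm $\|\cdot\|$ is Euclidean.

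### 2.1 The FCE rule and the BCE rule

**Component Efficiency (CE).** For all $h$ and $C\in N/h$: $\ \sum_{i\in C}\varphi_i(w,h)=w(C,h)$.

**Fairness (F).** For all $h$ and $ij\in h$: $\ \varphi_i(w,h)-\varphi_i(w,h\setminus ij)=\varphi_j(w,h)-\varphi_j(w,h\setminus ij)$.

**Balanced Contributions (BC).** For all $h$ and $ij\in h$: $\ \varphi_i(w,h)-\varphi_i(w,h_{-j})=\varphi_j(w,h)-\varphi_j(w,h_{-i})$.

**Theorem 1** (Navarro, 2007; Huettner, 2026). *Exactly one rule, FCE, satisfies CE and F, and exactly one rule, BCE, satisfies CE and BC. If $w(C,h)=v(C)$ for a TU game $v$, both equal the Myerson value $\mathrm{Sh}(v^h)$, where $\mathrm{Sh}$ is the Shapley value and $v^h(S)=\sum_{C\in S/h}v(C)$.*

### 2.2 Threats and stakes

Let $h^{ij}$ be the network that remains when $i$ carries out her threat against her neighbor $j$. We fix one of two cases.

- *Link threat:* $h^{ij}=h\setminus ij$ and $\varphi(h)=\mathrm{FCE}(w,h)$.
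- *Withdrawal threat:* $h^{ij}=h_{-i}$ and $\varphi(h)=\mathrm{BCE}(w,h)$.

Fix an initial network $g$, and let $\mathcal H$ consist of $g$ and all networks reachable from it by carrying out threats. For $h\in\mathcal H$ and an ordered pair $(i,j)$ with $ij\in h$, put
$$\Delta^{ij}(h)=\varphi(h)-\varphi(h^{ij}),\qquad d^{ij}(h)=\tfrac12\bigl(\Delta^{ij}_i(h)+\Delta^{ij}_j(h)\bigr).$$
In either case, the equal gains axiom says
$$\Delta^{ij}_j(h)=\Delta^{ji}_i(h).\tag{1}$$
Let $\sigma=\max\{0,\ \max_{h,i,j}(-2d^{ij}(h))\}$. This is the most that two negotiators can jointly gain from a breakdown under $\varphi$. The following condition implies $\sigma=0$.

**Dominant Stakes (DS).** For all $h\in\mathcal H$ and all $(i,j)$ with $ij\in h$: $\ d^{ij}(h)>0$, and $d^{ij}(h)>\Delta^{ij}_k(h)$ for every $k\ne i,j$.

## 3 Main Result

### 3.1 Construction of the game

At network $h$, player $i$ collects a *flow payoff* $u_i(h)$. The flows are arbitrary subject to
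$$\sum_{i\in C}u_i(h)=w(C,h)\qquad\text{for all } C\in N/h.$$
A *protocol* specifies, for each $h\in\mathcal H$, probabilities $p_{ij}(h)=p_{ji}(h)$ whose sum over ordered pairs is at most one. They vanish unless $ij\in h$, and the links with positive probability connect each component of $h$. For instance, negotiations may use every link, or only a spanning forest.

The game has $T\le\infty$ dates and a discount factor $\delta\in(0,1]$, with $\delta<1$ if $T=\infty$. There is a breakdown probability $q\in(0,1]$ and a breakdown cost $c\ge0$. The basic case is $q=1$, $c=0$. Play starts at $g$, and a date with current network $h$ proceeds as follows.

1. The pair $(i,j)$ is drawn with probability $p_{ij}(h)$. With the remaining probability, play moves to step 4.
2. Player $i$ demands an amount $x\in\mathbb R$. If $j$ accepts, he pays it at once.
3. If $j$ rejects, then with probability $q$ the network becomes $h^{ij}$ and $i$ bears the cost $c$.
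4. All players collect their flows at the resulting network.

Players observe all moves and maximize expected discounted payoffs. The two forms of breakdown are borrowed from Stole and Zwiebel (1996) and Hart and Mas-Colell (1996).

A *Markov equilibrium* is a subgame perfect equilibrium (SPE), possibly mixed and with finite payoffs, in which behavior depends only on the network, the number of remaining dates, and the moves of the current date. An *outcome* records the payments and breakdowns as a function of the chance moves.

Write $\tau_t=\sum_{m=0}^{t-1}\delta^m$ and $\tau=\tau_T$. A large $\tau$ means that many meetings take place within the time that matters to the players.

### 3.2 The game implements the FCE rule and the BCE rule

Let $V\in\mathbb R^N$ denote the expected equilibrium payoffs.

**Theorem 2.** *Fix $g$, $u$, the protocol, and the threat. There is a constant $M$ such that the following holds for all $T,\delta,q,c$.*

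*(a) Under DS, Markov equilibria exist for every $c\ge0$, and each of them satisfies*
$$\Bigl\|\frac V\tau-\varphi(g)\Bigr\|\le\frac M{q\tau}.\tag{2}$$
*With $t$ dates left, a meeting can end in rejection only if $\tau_t\le M/q$.*

*(b) For every worth function, if $T<\infty$ and $c\ge\sigma\tau+M/q$, then all SPE have the same outcome, all meetings end in agreement, and (2) holds.*

*(c) If $T<\infty$, the protocol uses every link, and $c<\sigma\tau-M/q$, then every SPE has a subgame in which a meeting ends in rejection with positive probability.*

*Moreover, fix $q$ and $c$, and suppose that*
$$u_i(h)+u_j(h)+c\ne u_i(h^{ij})+u_j(h^{ij})\quad\text{for all }h\in\mathcal H\text{ and }(i,j)\text{ with }ij\in h.\tag{3}$$
*Then, for all but countably many $\delta$ and every $T<\infty$, all SPE have the same outcome. In that case (a) applies to every SPE.*

Thus no cost is needed under DS. A cost that vanishes relative to $\tau$ suffices whenever $\sigma=0$, and in general $\sigma$ is the critical value of $c/\tau$.

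Below, the constants in $O(\cdot)$ depend only on $g$, $u$, the protocol, and the threat. They never depend on $t,T,\delta,q,c$, or on the equilibrium.

### 3.3 Averaging identity

Suppose that the continuation payoffs with $t-1$ dates left depend only on the network, and call them $V^{t-1}(h)$, with $V^0=0$. Define
$$Y^t(h)=u(h)+\delta V^{t-1}(h),\qquad G^{ij}=Y^t(h)-Y^t(h^{ij}),\qquad s^{ij}=G^{ij}_i+G^{ij}_j+c.$$
The vector $G^{ij}$ lists what each player has at stake in a meeting, and $s^{ij}$ is the *surplus* from avoiding the breakdown. We suppress $t$ and $h$ where possible. For Markov equilibria with $T=\infty$, we read $t=t\pm1=\infty$ and drop initial conditions.

**Lemma 3.** *In equilibrium, the meeting $(i,j)$ ends in rejection with some probability $\alpha^{ij}$, and otherwise in the payment $qG^{ij}_j$. Here $\alpha^{ij}=0$ if $s^{ij}>0$, and $\alpha^{ij}=1$ if $s^{ij}<0$. Every such $\alpha^{ij}$ arises in an equilibrium of the meeting. With $\beta^{ij}=qp_{ij}\alpha^{ij}$,*
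$$V^t_k=Y^t_k+q\sum_jp_{kj}\bigl(G^{kj}_j-G^{jk}_k\bigr)-\ell^t_k,\qquad \ell^t_k=\sum_j\beta^{kj}s^{kj}+\sum_{i,j\ne k}\beta^{ij}G^{ij}_k.\tag{4}$$

*Proof.* Measure payoffs relative to $Y^t(h)$. Player $j$ gets $-x$ by accepting and $-qG^{ij}_j$ by rejecting. So he accepts demands below $qG^{ij}_j$ and rejects those above it.

Player $i$ can therefore come arbitrarily close to $qG^{ij}_j$. By provoking a rejection she gets $-q(G^{ij}_i+c)=qG^{ij}_j-qs^{ij}$. She cannot exceed the larger of these two amounts, so in equilibrium she attains it. This gives the first claims.

For the converse, let $j$ accept exactly the demands $x\le qG^{ij}_j$. Let $i$ demand $qG^{ij}_j+1$ with probability $\alpha^{ij}$, and $qG^{ij}_j$ otherwise.

The meeting gives $qG^{ij}_j-q\alpha^{ij}s^{ij}$ to $i$, $-qG^{ij}_j$ to $j$, and $-q\alpha^{ij}G^{ij}_k$ to any other player $k$. Averaging over meetings yields (4). ∎

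Define the *averaging matrix* $P=P_h$ and the *shortfall* $Z^t$ by
$$(Px)_k=x_k+q\sum_jp_{kj}(x_j-x_k),\qquad Z^t(h)=\tau_t\varphi(h)-Y^t(h).$$
The matrix $P$ is symmetric and stochastic. By definition,
$$G^{ij}=\tau_t\Delta^{ij}-Z^t(h)+Z^t(h^{ij}).\tag{5}$$

**Lemma 4.** *Suppose that (4) holds, and fix $h$. Put $f=\varphi(h)-u(h)$ and $r^t_k=q\sum_jp_{kj}\bigl(Z^t_k(h^{jk})-Z^t_j(h^{kj})\bigr)$. Then*
$$\tau_t\varphi(h)-V^t(h)=PZ^t(h)+r^t+\ell^t,\tag{6}$$
*and hence*
$$Z^1(h)=f,\qquad Z^{t+1}(h)=f+\delta\bigl(PZ^t(h)+r^t+\ell^t\bigr).$$
*Let $b^t$ solve the same recursion without $\ell^t$, that is, $b^1=f$ and $b^{t+1}=f+\delta(Pb^t+r^t)$. If $\|Z^t(h^{ij})\|\le a$ for all $t$ and $(i,j)$, then $b^t=O(a+1/q)$.*

The example from the introduction shows the lemma in its simplest form.

**Example 5** (Three-player line). Let $g=\{12,23\}$, with link threats, $q=\delta=1$, $c=0$, and probability $\frac14$ for each ordered pair of neighbors. Let $u(g)=(1,1,4)$, and $u(h)=0$ otherwise. All surpluses at $g$ are positive, so $V^T(g)=\sum_{m=1}^TP^mu(g)$. The summands are
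$$\bigl(1,\tfrac74,\tfrac{13}4\bigr),\quad\bigl(\tfrac{19}{16},\tfrac{31}{16},\tfrac{46}{16}\bigr),\quad\dots$$
They approach $\varphi(g)=(2,2,2)$ geometrically, so the shortfall stays bounded.

*Proof of Lemma 4.* By (1), the terms of order $\tau_t$ cancel when we subtract two instances of (5):
$$G^{kj}_j-G^{jk}_k=Z^t_k(h)-Z^t_j(h)+Z^t_j(h^{kj})-Z^t_k(h^{jk}).$$
Substituting into (4) gives (6). The recursion follows from $\tau_{t+1}=1+\delta\tau_t$.

Write $P=I-qL$. Since $\sum_jp_{kj}\le\frac12$,
$$0\le x^\top Lx=\sum_{ij\in h}p_{ij}(x_i-x_j)^2\le\|x\|^2.$$
The kernel of $L$ consists of the vectors that are constant on each component. Let $\Pi=\Pi_h$ be the orthogonal projection onto it, which averages within components. There is $\lambda\in(0,1]$, depending only on the protocol, such that
$$\|P^mx-\Pi x\|\le(1-q\lambda)^m\|x\|\quad\text{for all }x\text{ and }m\ge0.\tag{7}$$

Now $\Pi f=0$ by CE. Also $\Pi r^t=0$, because the summands of $r^t$ are antisymmetric in $(k,j)$. Finally, $r^t=O(qa)$. Unrolling the recursion and using (7) gives
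$$\|b^t\|\le\frac{\|f\|+O(qa)}{q\lambda}=O(a+1/q).\qquad∎$$

### 3.4 Proof of Theorem 2

*Existence.* For $T<\infty$, apply Lemma 3 backwards in time.

For $T=\infty$, treat the networks in order of size. Fix $h$ and arbitrary rejection probabilities $\alpha$. By (4), $V(h)$ is an affine function of $Y(h)$ with linear part
$$I+q\sum_{i,j}p_{ij}\bigl[(1-\alpha^{ij})(e_i-e_j)e_j^\top-\alpha^{ij}I\bigr],$$
where $e_i$ is the $i$-th unit vector. This matrix is nonnegative, with column sums at most one. Since $\delta<1$, the equation $Y=u+\delta V$ has a unique solution, which is continuous in $\alpha$. Kakutani's theorem gives an $\alpha$ that satisfies the sign conditions of Lemma 3.

The strategies from the proof of that lemma then admit no profitable deviation within a single date. Against them, a player's income per date is bounded above, so they admit no profitable deviation at all.

*Part (a).* Fix a Markov equilibrium. We prove $Z^t(h)=O(1/q)$ by induction on the number of links in $h$.

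*Induction basis.* At the empty network, $Z^t=0$.

*Induction step.* By the induction hypothesis and Lemma 4, $b^t=O(1/q)$. It remains to bound $X^t=Z^t(h)-b^t$, which satisfies
$$X^1=0,\qquad X^{t+1}=\delta(PX^t+\ell^t).\tag{8}$$
By (5), there is $\eta=O(1/q)$ with
$$\bigl|G^{ij}_k-\tau_t\Delta^{ij}_k+X^t_k\bigr|\le\eta\quad\text{for all }t,\ (i,j),\ k.\tag{9}$$
Put $\kappa_k=\sum_{i,j\ne k}\beta^{ij}$ and $\kappa'_k=\kappa_k+\sum_j\beta^{kj}$. Neither sum includes a meeting in which $k$ responds, so
$$0\le\kappa_k\le\kappa_k'\le q\Bigl(1-\sum_jp_{jk}\Bigr)\le P_{kk}.\tag{10}$$

*Upper bound.* By DS, there is $\theta\in[0,1)$ with $\Delta^{ij}_k\le\theta d^{ij}$ whenever $k\neq i,j$. Put $R=2\eta/(1-\theta)$ and $\bar X^t=\max_kX^t_k$.

If $\beta^{ij}>0$, then $G^{ij}_i+G^{ij}_j\le s^{ij}\le0$, and (9) gives
$$\tau_td^{ij}\le\bar X^t+\eta.\tag{11}$$
For a third party $k$, it follows that
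$$G^{ij}_k+X^t_k\le\theta\tau_td^{ij}+\eta\le\theta\bar X^t+2\eta\le\max\{\bar X^t,R\}.$$
The terms $\beta^{kj}s^{kj}$ of $\ell^t_k$ are nonpositive. Hence
$$\ell^t_k\le\kappa_k\bigl(\max\{\bar X^t,R\}-X^t_k\bigr).\tag{12}$$
By (10), $(PX^t)_k-\kappa_kX^t_k\le(1-\kappa_k)\bar X^t$. Together with (8) and (12), this yields the maximum principle
$$\bar X^{t+1}\le\delta\max\{\bar X^t,R\}.$$
So $\bar X^t\le R$ for all $t$. For $T<\infty$ this follows by induction from $X^1=0$, and for $T=\infty$ it follows from $\delta<1$.

*Rejections.* By (11), $\beta^{ij}>0$ now implies $\tau_t\le(R+\eta)/d^{ij}=O(1/q)$. This is the claim about rejections.

*Lower bound.* If $\beta^{ij}>0$, the bound on $\tau_t$ and (9) give
$$G^{ij}_k\ge-X^t_k-O(1/q),\qquad s^{ij}\ge-X^t_i-X^t_j-2\eta\ge-X^t_i-R-2\eta.$$
Hence there is $R'=O(1/q)$, $R'\ge 0$, with
$$\ell^t_k\ge-\kappa'_k(X^t_k+R').\tag{13}$$
Using (8) and (10) as before,
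$$\min_kX^{t+1}_k\ge\delta\min\Bigl\{\min_kX^t_k,\,-R'\Bigr\}.$$
Thus $X^t_k\ge-R'$ for all $t$ and $k$, which completes the induction.

Finally, (12) and (13) give $\ell^t=O(1/q)$. So (6) gives $\tau\varphi(g)-V=O(1/q)$, which is (2).

*Part (b).* Define $V^t$ by (4) with all $\beta^{ij}=0$. Then $Z^t(h)=b^t$, and induction on the number of links with Lemma 4 gives $Z^t(h)=O(1/q)$. By (6), these values satisfy (2). By (5),
$$s^{ij}=2\tau_td^{ij}+c+O(1/q).\tag{14}$$
For large $M$, the assumption on $c$ makes all these surpluses positive.

Take any SPE. If its payoffs after every history with $t-1$ dates left are given by $V^{t-1}$, then Lemma 3 forces agreement on $qG^{ij}_j$ with $t$ dates left, and the payoffs are given by $V^t$. The claim follows by induction on $t$.

*Part (c).* Suppose that in some SPE all meetings end in agreement in all subgames. By Lemma 3 and induction on $t$, its values are those of part (b), so (14) holds.

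For large $M$, the assumption on $c$ implies $\sigma>0$ and $T>|g|$. Choose $h,i,j$ with $2d^{ij}(h)=-\sigma$. Some history reaches $h$ within $|g|$ dates, and there $\tau_t\ge\tau-|g|$. By (14), $s^{ij}\le c-\sigma\tau+O(1/q)<0$, contradicting Lemma 3.

*Generic uniqueness.* Fix $t$ and a pattern of values $\alpha^{ij}\in\{0,1\}$ for all networks and all later dates. Each surplus computed from (4) with $t$ dates left is then a polynomial in $\delta$. Its constant term is nonzero by (3). There are countably many such polynomials. If $\delta$ is a root of none, backward induction never meets a zero surplus, and Lemma 3 determines the outcome of every meeting. ∎

## 4 Properties of the game

### 4.1 The Myerson value needs no breakdown cost

**Corollary 6.** *Let $v$ be a superadditive TU game with $v(\{i,j\})>v(\{i\})+v(\{j\})$ for all $ij\in g$. Take link threats, $c=0$, and any flows $u$ for $w(C,h)=v(C)$. Then every Markov equilibrium satisfies*
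$$V/\tau=\mathrm{Sh}(v^g)+O\bigl(1/(q\tau)\bigr).$$
*For almost all such $u$ and, given $q$, all but countably many $\delta$, the same holds for every SPE with $T<\infty$. On the complete network, the limit is $\mathrm{Sh}(v)$.*

*Proof.* For $ij\in h\subseteq g$, put $\nu=v^h-v^{h\setminus ij}$, so that $\Delta^{ij}=\mathrm{Sh}(\nu)$. Then $\nu\ge0$, $\nu(\{i,j\})>0$, and $\nu(S)=0$ unless $i,j\in S$. With $\omega_S=(|S|-1)!\,(n-|S|)!/n!$, we get
$$d^{ij}=\Delta^{ij}_i=\Delta^{ij}_j=\sum_{S\supseteq\{i,j\}}\omega_S\,\nu(S)>0.$$
For $k\ne i,j$,
$$\Delta^{ij}_k\le\sum_{S\ni k}\omega_S\,\nu(S)\le d^{ij}-\omega_{\{i,j\}}\,\nu(\{i,j\})<d^{ij}.$$
So DS holds.

If $\{i,j\}$ is a component of $h$, then (3) holds by assumption. Otherwise $u_i(h)+u_j(h)$ can be varied freely, so (3) fails only on finitely many hyperplanes. ∎

For a game that is merely superadditive, the same computation gives $\sigma=0$. Theorem 2(b) then applies with a cost that does not grow with the horizon.

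DS also admits large externalities. In Corollary 6, let each link impose an arbitrary fixed loss on each player outside it. Subtracting these losses from the Myerson value preserves CE and F, and it only lowers the third-party stakes.

For withdrawal threats, DS holds on a nonempty open set of worth functions for every $g$. Indeed, DS is an open condition, and it holds when $w(C,h)$ counts the links in $C$, since each player then receives half her degree.

### 4.2 Cooperation can collapse without dominant stakes

The strict inequality $d^{ij}>\Delta_k^{ij}$ cannot be weakened.

**Example 7.** In Example 5, take $u(g)=(-1,0,2)$. All stakes $\Delta^{ij}_k(g)$ equal $\frac13$, and all continuation payoffs at smaller networks are zero. We claim that $Y=Y^t(g)$ always satisfies
$$Y_1\le-1,\qquad0\le Y_2<1,\qquad Y_3=Y_2+2.$$
This is true for $t=1$. If it is true for $t$, then players 1 and 2 break their link when they meet, while players 2 and 3 agree. Hence $V^t(g)=\frac12(Y_1,\,Y_2+1,\,Y_2+1)$, which gives the claim for $t+1$. Total equilibrium payoffs therefore stay bounded, although keeping the network would yield $T$.

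Free riding can make the critical cost positive.

**Example 8.** In the opening example of Huettner (2026), $g=\{12,13\}$ and player 3 earns one unit whenever the link $12$ is present. The BCE payoffs are $(\frac13,\frac13,\frac13)$ at $g$ and $(0,0,1)$ at $g_{-3}$. Thus $\sigma\ge-2d^{31}(g)=\frac13$. By Theorem 2(c), if the protocol uses every link, agreement in all meetings requires a withdrawal cost proportional to $\tau$.

### 4.3 Realized payoffs converge

A small breakdown probability makes each payment small relative to the stakes. Convergence then holds not only in expectation.

**Proposition 9.** *In case (a) or (b) of Theorem 2, let $U$ be the vector of realized discounted payoffs. If $q\tau\ge1$, then*
$$\mathbb E\,\|U/\tau-\varphi(g)\|^2=O\bigl(q^2\tau+1/(q\tau)\bigr).$$
*For $q=\tau^{-2/3}$, this is $O(\tau^{-1/3})$.*

*Proof.* At date $m=0,1,\dots$, define $\xi_m=qG^{ij}_j(e_i-e_j)$ after an agreement, $\xi_m=-G^{ij}-ce_i$ after a breakdown, and $\xi_m=0$ otherwise. Current income plus discounted continuation value equals $Y^t(h)+\xi_m$. Hence
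$$U-V=\sum_m\delta^m\bigl(\xi_m-\mathbb E[\xi_m\mid\text{past}]\bigr),$$
and the summands are orthogonal.

By (5), agreements have $\xi_m=O(q\tau)$. A breakdown has probability at most $q$ and requires $\tau_t=O(1/q)$. In that event $G^{ij}=O(1/q)$ and $c\le-G^{ij}_i-G^{ij}_j=O(1/q)$. Thus $\mathbb E\|\xi_m\|^2=O(q^2\tau^2+1/q)$. The claim follows from $\sum_m\delta^{2m}\le\tau$ and (2). ∎

### 4.4 Each dividend is averaged over its own subnetwork

Dividends in the sense of Harsanyi (1959) solve the game in closed form.

For link threats, let $B$ range over subsets of $g$, and put $g[B]=B$ and $F[B]=F(B)$ for any vector-valued function $F$ of networks. For withdrawal threats, let $B$ range over subsets of $N$, put $g[B]=g|_B$, and let $F_k[B]$ equal $F_k(g|_B)$ for $k\in B$ and $0$ otherwise. In both cases, set
$$\widehat F[B]=\sum_{A\subseteq B}(-1)^{|B\setminus A|}F[A].$$

**Proposition 10.** *Let $p_{ij}(h)$ be the same positive constant for all $h$ and $ij\in h$. In case (b) of Theorem 2,*
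$$V=\sum_B\sum_{m=1}^T\delta^{m-1}P_{g[B]}^m\,\widehat u[B].$$

*Proof.* At $g[B]$, for each link $kj$, we have
$$G^{kj}_j=\sum_{A\subseteq B:\ kj\in g[A]}\widehat Y^t_j[A].$$
For link threats this is Möbius inversion. For withdrawal threats, inversion gives the sum over all $A\ni k$, and $\widehat Y^t_j[A]=0$ unless $j\in A$.

Substituting into (4) with $\ell=0$ gives $V^t[B]=\sum_{A\subseteq B}P_{g[A]}\widehat Y^t[A]$. In the withdrawal case, both sides vanish in the coordinates outside $B$. Hence
$$\widehat V^t[A]=P_{g[A]}\bigl(\widehat u[A]+\delta\widehat V^{t-1}[A]\bigr),$$
and iterating gives the formula. ∎

Take $\delta=1$, divide by $T$, and let $T\to\infty$, with $c$ as in part (b). By (2) and (7), $\varphi(g)=\sum_B\Pi_{g[B]}\widehat u[B]$. Summing the flows over components gives the representation that Huettner (2026) asked for.

**Corollary 11.** *Let $C_i(S)$ be the component of $i$ in $g|_S$. For every worth function,*
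$$\mathrm{BCE}_i(w,g)=\sum_{S\ni i}\frac1{|C_i(S)|}\sum_{A\subseteq S}(-1)^{|S\setminus A|}\sum_{\substack{C\in A/g\\ C\subseteq C_i(S)}}w(C,g|_A).$$

## 5 Connection to games with productive actions

So far, the worth of a component was given. We now let it result from self-interested decisions that may affect anyone. Watson (2024) designs a contracting institution under which some equilibrium is efficient on any connected network. His model has private contracting and enforceable payments that depend on actions. With public, sequential moves and a breakdown cost, we show that spot payments make every equilibrium efficient and also determine the division.

### 5.1 Seasons and the merged game

Let $\delta=q=1$, and divide the $T<\infty$ dates into *seasons* of $K$ dates each. For each $h\in\mathcal H$, let $\Gamma(h)$ be a finite game of perfect information without chance moves.

A season that starts at network $h$ begins with a play of $\Gamma(h)$. The resulting payoff vector $z$ is the flow for that season. A breakdown voids this plan: until the next season, the flow at each network $h'$ is a fixed default vector $u^0(h')$.

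In the *merged game*, each player's payoff in $\Gamma(h)$ is replaced by the total payoff of her component in $h$. We assume that backward induction in the merged game assigns a unique vector $z$ to every node, as it does for generic payoffs. Let $u(h)$ be the vector at the root. Define $w$ by its component sums, and define $\varphi$ and $\sigma$ from $w$ as before.

### 5.2 Every component acts as a single player

**Theorem 12.** *There are constants $K_0$ and $M$, independent of $K$, $T$, and $c$, with the following property. If $K\ge K_0$ and $c\ge\sigma T+MK$, then SPE exist, and in every SPE all meetings end in agreement, every season has the flow $u(g)$, and*
$$\|V/T-\varphi(g)\|\le MK/T.$$
*If $g$ is connected, $u(g)$ maximizes the total payoff among all outcomes of $\Gamma(g)$.*

*Proof.* In this proof, the constants in $O(\cdot)$ may also depend on $\Gamma$ and $u^0$, but not on $K$.

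*Candidate values.* Suppose that each season starting at $h$ adopts $u(h)$, and that each responder pays his stake. Let $Y^t(h,z)$ and $V^t(h,z)$ be the resulting values when the current flow is $z$, where $z$ is an outcome of $\Gamma(h)$ or equals $u^0(h)$. The stakes are
$$G^{ij}=Y^t(h,z)-Y^t\bigl(h^{ij},u^0(h^{ij})\bigr).$$
The second term does not depend on $z$. So (4) with $\ell=0$ gives
$$V^t(h,z)-V^t(h,z')=P\bigl(Y^t(h,z)-Y^t(h,z')\bigr).$$
If $K'$ dates remain in the season, including the current one, induction on $K'$ yields
$$Y^t(h,z)-Y^t(h,z')=\sum_{m=0}^{K'-1}P^m(z-z').\tag{15}$$

*Shortfalls.* We show $t\varphi(h)-Y^t(h,z)=O(K)$ by induction on the number of links.

For $z=u(h)$, the relation $Y^t(h,z)=u(h)+V^{t-1}(h,z)$ holds at all dates, including those that end a season. The proof of Lemma 4 therefore applies with $\ell=0$ and with $t\varphi(h^{ij})-Y^t(h^{ij},u^0(h^{ij}))$ in place of $Z^t(h^{ij})$. The induction hypothesis gives $a=O(K)$, and the claim follows. For other $z$, it follows from (15).

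As in (6) and (14), the candidate payoffs satisfy the asserted bound, and every surplus is at least $c-\sigma T-O(K)$. This is positive for large $M$.

*Incentives.* Consider the start of a season. By (15), $V^t(h,z)$ equals $\sum_{m=1}^KP^mz$ plus a vector that does not depend on $z$. By (7),
$$\Bigl\|\sum_{m=1}^KP^mz-K\,\Pi z\Bigr\|\le\frac{\|z\|}\lambda.$$
Up to a term that does not depend on $z$, a member of component $C$ thus values $z$ at
$$\frac K{|C|}\sum_{i\in C}z_i+O(1).$$
There are finitely many outcomes. So for $K\ge K_0$, every strict preference in the merged game is also a strict preference here. By induction over the nodes of $\Gamma(h)$, each mover chooses a move that is optimal in the merged game, and play leads to $u(h)$.

*Equilibrium.* Proceed backwards in time. If later play yields the candidate values after every history, then Lemma 3 forces agreement at the current meeting, and the previous step forces $u(h)$ at the start of a season. This constructs an SPE and shows that every SPE has the candidate payments and flows.

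If $g$ is connected, all players in the merged game maximize the same total, and backward induction attains its maximum. ∎

## 6 Concluding remarks

Repeated bargaining over sunk payments produces both of Myerson's requirements. Gains are equalized because each negotiator can hold up the other. Components act efficiently because these hold-ups spread every change in output evenly among their members. With externalities, the choice between the FCE rule and the BCE rule becomes a question about what a failed negotiation destroys.

The implementation is asymptotic, and we have not controlled the growth of $M$ with the number of players. Breakdowns are permanent, and with an infinite horizon our results cover only Markov equilibria. We also leave open which networks survive, and with what payoffs, when $\sigma>0$ and breakdowns are free.

## Appendix A: Notation

| Symbol | Meaning |
|---|---|
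| $h^{ij}$, $\mathcal H$ | Network after $i$'s threat against $j$; reachable networks |
| $u$, $\varphi$ | Flow payoffs; FCE or BCE payoffs |
| $\Delta^{ij}$, $d^{ij}$ | Stakes under $\varphi$; average stake of the negotiators |
| $\sigma$ | Largest joint gain from a breakdown |
| $p_{ij}$, $q$, $c$ | Meeting probability; breakdown probability; breakdown cost |
| $\tau_t$ | Discounted length of $t$ dates |
| $V^t$, $Y^t$ | Continuation payoffs before and after a meeting |
| $G^{ij}$, $s^{ij}$ | Equilibrium stakes; surplus of a meeting |
| $Z^t$, $\ell^t$ | Shortfall; expected loss from rejections |
| $P_h$, $\Pi_h$ | Averaging across links; averaging within components |

## References

Boyd, S., A. Ghosh, B. Prabhakar, and D. Shah (2006). Randomized gossip algorithms. *IEEE Transactions on Information Theory* 52.

Brügemann, B., P. Gautier, and G. Menzio (2019). Intra firm bargaining and Shapley values. *Review of Economic Studies* 86.

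de Fontenay, C. C., and J. S. Gans (2014). Bilateral bargaining with externalities. *Journal of Industrial Economics* 62.

Gul, F. (1989). Bargaining foundations of Shapley value. *Econometrica* 57.

Harsanyi, J. C. (1959). A bargaining model for the cooperative $n$-person game. In *Contributions to the Theory of Games IV*.

Hart, S., and Z. Levy (1999). Efficiency does not imply immediate agreement. *Econometrica* 67.

Hart, S., and A. Mas-Colell (1996). Bargaining and value. *Econometrica* 64.

Huettner, F. (2026). Balanced contributions in networks and games with externalities. arXiv:2604.13794.

McQuillin, B., and R. Sugden (2016). Backward induction foundations of the Shapley value. *Econometrica* 84.

Myerson, R. B. (1977). Graphs and cooperation in games. *Mathematics of Operations Research* 2.

Myerson, R. B. (1980). Conference structures and fair allocation rules. *International Journal of Game Theory* 9.

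Navarro, N. (2007). Fair allocation in networks with externalities. *Games and Economic Behavior* 58.

Navarro, N., and A. Perea (2013). A simple bargaining procedure for the Myerson value. *B.E. Journal of Theoretical Economics* 13.

Pérez-Castrillo, D., and D. Wettstein (2001). Bidding for the surplus: A non-cooperative approach to the Shapley value. *Journal of Economic Theory* 100.

Slikker, M. (2007). Bidding for surplus in network allocation problems. *Journal of Economic Theory* 137.

Stole, L. A., and J. Zwiebel (1996). Intra-firm bargaining under non-binding contracts. *Review of Economic Studies* 63.

Watson, J. (2024). Contractual chains. *Econometrica* 92.
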